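\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\ba{\mathbf a}
\def\bp{\mathbf p}
\def\Fl{\operatorname{Fl}}
\def\supp{\operatorname{supp}}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[Hypersurfaces with one vanishing principal curvature]
{Maximal functions associated to hypersurfaces with one vanishing principal curvature:\\
a geometric criterion in all dimensions $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buschenhenke, Ikromov and M\"uller conjectured that the critical Lebesgue exponent $p_c$ of the maximal operator associated to a transversal hypersurface in $\R^d$ is determined by testing on ellipsoids. We consider smooth hypersurfaces with at most one vanishing principal curvature. For $d=3$ this is the class studied by these authors. We prove that, in every dimension $d\ge4$, $p_c$ is determined by testing on symmetric star-shaped sets. No analyticity, convexity or finite type condition is required, and no exceptional class arises.

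The test sets cannot be restricted to ellipsoids: the original conjecture fails for a convex polynomial hypersurface of this class in $\R^{11}$. We also show that $p_c=d/(d-1)$, as for the sphere, whenever the cubic part of the graphing function depends on the degenerate variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $S\subset\R^d$ is a smooth hypersurface which is transversal at $x^0\in S$, i.e., its affine tangent hyperplane at $x^0$ misses the origin. In suitable linear coordinates, $S$ then consists near $x^0$ of the points
$$\Gamma(x):=(x,1+\phi(x)),\qquad x\in\Omega,$$
where $\Omega\subset\R^{d-1}$ is a small ball centered at $0$, $x^0=\Gamma(0)$, $\phi(0)=0$ and $\nabla\phi(0)=0$. For $0\le\eta\in C_0^\infty(\Omega)$ put
$$A_tf(y):=\int f(y-t\Gamma(x))\,\eta(x)\,dx,\qquad \M f:=\sup_{t>0}|A_tf|.$$
The \emph{critical exponent} $p_c$ is the infimum of all $p\ge1$ such that $\M$ is bounded on $L^p(\R^d)$ for all $\eta$ supported in some neighborhood of $0$.

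Let us summarize the present state of the problem of determining $p_c$.
\begin{itemize}
\item For the sphere, $p_c=d/(d-1)$ by the theorems of Stein \cite{St} and Bourgain \cite{Bo}. If $k\ge2$ principal curvatures are non-zero at $x^0$, then $p_c\le(k+1)/k$ by Greenleaf's theorem \cite{Gl}.
\item The range $p>2$ is understood for convex hypersurfaces of finite line type \cite{IS} and for finite type surfaces in $\R^3$ \cite{IKM}. Oh \cite{Oh} proved that Fourier decay of order $1/2$ implies $p_c\le2$.
\item For $d=3$ and $p<2$, see \cite{BDIM1,BIM}. The hardest case is that of exactly one vanishing principal curvature. It was settled for analytic surfaces in \cite{BIM}, up to an exceptional class. A prototype of that class was treated in \cite{BDIM2} by means of FIO-cone multipliers; see also \cite{BLMW}.
\item For $d\ge4$ and $p<2$, the sharp results known to us for degenerate hypersurfaces concern special classes: certain convex ones \cite{NSeW,ISS}, and certain polynomial graphs in $\R^4$ of zero Gaussian curvature \cite{IT}. At points with exactly one vanishing principal curvature, the bound given in \cite{IT} is Greenleaf's.
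\end{itemize}

\subsection{The geometric conjecture}
For $Z\subset\R^d$ write $|Z\cap S|:=|\{x\in\Omega:\Gamma(x)\in Z\}|$. Consider the testing condition
\begin{equation}\label{geom}
\int_\Omega\big|((x,\zeta(x))+T)\cap S\big|^p\,dx\le C|T|.
\end{equation}
Let $p_{\rm geom}$ be the infimum of all $p\ge 1$ such that, for some $\Omega$ and $C$, \eqref{geom} holds for all ellipsoids $T$ centered at the origin and all $C^1$-functions $\zeta$ with $\zeta(0)=1$, $\nabla\zeta(0)=0$, $|\nabla\zeta|\le1/6$. Conjecture 2 of \cite{BIM} asserts that $p_c=p_{\rm geom}$ in every dimension.

We call a bounded measurable set $T$ \emph{star-shaped} if $tT\subset T$ for $-1\le t\le1$, so that symmetry is part of the definition. Let $p_\star$ be the infimum of all $p\ge1$ such that, for some $\Omega$ and $C$,
\begin{equation}\label{star}
\int_\Omega\big|(\Gamma(x)+T)\cap S\big|^p\,dx\le C|T|\qquad\text{for all star-shaped }T.
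\end{equation}
Here $T$ is only moved along $S$ itself. It was observed in \cite{BIM} that star-shaped sets also give necessary conditions, but they played no role there. They turn out to be the right test sets.

\subsection{The main results}

\begin{thm}\label{main}
Let $d\ge4$, and assume that at most one principal curvature of the smooth hypersurface $S$ vanishes at $x^0$. Then $p_c=p_\star$.
\end{thm}

For these hypersurfaces the conjecture is therefore true in all dimensions $d\ge4$, once it is stated for star-shaped sets. In many cases our proof also gives the value of $p_c$.

\begin{thm}\label{cubic}
Let $d\ge4$. Assume that the kernel of $D^2\phi(0)$ is spanned by a vector $e\ne0$ and that $\partial_eD^2\phi(0)\ne0$. Then $p_c=d/(d-1)$.
\end{thm}

Write $x=(x_1,x')$. The theorem applies to $\phi=|x'|^2/(1-x_1)+x_1^n$ for every $n\ge3$. For $d=3$ and $n\geq4$ this is an example from the exceptional class of \cite{BIM}, where $p_c\ge2(n+1)/(n+3)$; for $d\ge4$ the dependence on $n$ disappears. The theorem also applies to hypersurfaces of zero Gaussian curvature, such as the cone $\phi=|x'|^2/(1-x_1)$, or $\phi=x_2x_3+x_1x_2^2$ in $\R^4$.

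Finally, Theorem \ref{main} is false with ellipsoids in place of star-shaped sets. Index the coordinates of $x'\in\R^9$ by the multi-indices $\alpha\in\mathbb N^2$ with $1\le|\alpha|\le3$, and put
\begin{equation}\label{ex}
\begin{gathered}
w:=(x_{(1,0)},x_{(0,1)}),\qquad g(x'):=\sum_{|\alpha|=2,3}(x_\alpha-w^\alpha)^{70},\\
\phi(x):=|x'|^2+x_1^2g(x')+x_1^n.
\end{gathered}
\end{equation}
The function $g$ vanishes on the cubic Veronese surface, and $\phi$ has a singularity of type $A_{n-1}$ at the origin.

\begin{thm}\label{counter}
Let $d=11$, and let $n>2310$ be even. The function $\phi$ in \eqref{ex} is convex near the origin, and $p_{\rm geom}=11/10<p_c$.
\end{thm}

We do not treat the endpoint $p=p_c$, the dimension $d=3$, or points where several principal curvatures vanish. We also leave open whether ellipsoids suffice in Theorem \ref{main} for $4\le d\le10$.

\subsection{A guide to the proofs}
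Section \ref{nec} contains the necessary conditions, together with a dual form of \eqref{star}. Section \ref{prep} reduces the sufficiency to an $L^q$-estimate, $q=p'$, for superpositions of $\delta$-neighborhoods of translated dilates of $S$. By Greenleaf's theorem only the range $d-1\le q\le d$ matters. In Section \ref{planks} these neighborhoods are cut into thin parallelepipeds, which we call planks.

In Section \ref{first} we examine $d$ typical planks through a point. If they are transversal, their contribution is controlled, essentially without loss, by the same problem at a coarser scale. If their normals lie in a very small set, an $L^2$-estimate suffices; this is where we need $d\ge4$. Otherwise they contain a common long line segment. That case is handled in Section \ref{flat}. We fix $d-3$ of the planks and use orthogonality in the three remaining dimensions. The resulting bound is matched by the configuration in which all planks pass through the origin, and the superlevel sets of that configuration are star-shaped. Section \ref{concl} closes the induction on scales, and Section \ref{example} proves Theorem \ref{counter}.

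Several ideas are borrowed. The distinction between transversal and degenerate tuples is that of Bourgain and Guth \cite{BG}, and the Loomis--Whitney argument across scales follows Guth \cite{Gu}. The separation of high and low frequencies in an incidence problem is as in \cite{GSW}. Hickman and Jan\v car \cite{HJ} used $d$-fold intersections to study the spherical maximal operator. Lemma \ref{oberlin} is an inequality of Oberlin's type \cite{Ob}, and its part on the Veronese surface is a weak form of a special case of Gressman's theorem \cite{Gr}. We use no decoupling or square function estimates for cones.

\medskip
\noindent{\bf Conventions.} We put $k:=d-2\ge2$ and $\lambda:=1/\delta$, and write $z=(z_1,z',z_d)=(\bar z,z_d)$ with $z'\in\R^k$. Constants implicit in $\lesssim$ and $\sim$ may depend on $\phi$, $p$, the domains, and two small parameters $\epsilon,\theta$. They do not depend on $\delta$, which is taken sufficiently small. The symbol $\lessapprox$ allows in addition a power of $\log(1/\delta)$. \emph{A constant $C$ in an exponent depends only on $d$.} We freely use the Tarski--Seidenberg theorem, and the fact that a semialgebraic subset of a line has a number of components bounded in terms of its complexity \cite{BCR}.

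\section{Necessary conditions}\label{nec}

The first statement is essentially the testing argument of \cite{BIM}.

\begin{prop}\label{necprop}
Let $T$ be star-shaped, let $\zeta$ be as above, and let $\eta\ge1$ on $\Omega$ (with slightly larger support). Then the left-hand side of \eqref{geom} is $\lesssim\|\sup_{1/2\le t\le1}A_t\chi_T\|_p^p$. In particular, both $p_{\rm geom}$ and $p_\star$ lie in $[d/(d-1),p_c]$.
\end{prop}

\begin{proof}
Since $-tT\subset T$, we have $A_t\chi_T(t(x,\zeta(x)))\ge|((x,\zeta(x))+T)\cap S|$. The map $(t,x)\mapsto t(x,\zeta(x))$ is injective, with Jacobian $\sim1$, so the estimate follows by integration. The lower bound $d/(d-1)$ comes from small balls $T$ and $\zeta=1+\phi$.
\end{proof}

Condition \eqref{star} will be used only through the following lemma.

\begin{lemma}\label{bush}
Assume \eqref{star} for some $p>1$, and let $q=p'$. Let $\{T_x\}_{x\in A}$, $A\subset\Omega$, be a measurable family of symmetric convex bodies containing a ball of radius $\sim\delta$. Suppose that
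$$x+\bar z\in\Omega\quad\text{and}\quad|\Gamma(x+\bar z)-\Gamma(x)-z|\lesssim\delta\qquad\text{for all }z\in T_x.$$
Then $\Phi:=\lambda\int_A\chi_{T_x}\,dx$ satisfies $\int\Phi^q\lesssim\log(1/\delta)\,|A|$.
\end{lemma}

\begin{proof}
For $\rho>0$ the set $Z:=\{\Phi>\rho\}$ is star-shaped. Each $T_x$ contains a centered ball of radius $\sim\delta$, so the $O(\delta)$-neighborhood of $Z$ lies in a bounded dilate $Z^*$ of $Z$. Hence $z\in Z\cap T_x$ implies $\Gamma(x+\bar z)\in\Gamma(x)+Z^*$. The vertical chords of $T_x$ have length $\lesssim\delta$. Therefore, by H\"older's inequality and \eqref{star},
$$\rho|Z|\le\int_A\lambda|Z\cap T_x|\,dx\lesssim\int_A|(\Gamma(x)+Z^*)\cap S|\,dx\lesssim|A|^{1/q}|Z|^{1/p}.$$
Thus $\rho^q|Z|\lesssim|A|$. Sum this over dyadic $1\le\rho\lesssim\lambda$, and use $\int\Phi\lesssim|A|$ on the set where $\Phi\le1$.
\end{proof}

\section{Preparatory steps}\label{prep}

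\subsection{Auxiliary results}

\begin{lemma}\label{poly}
Let $P$ be a real polynomial of bounded degree.
\begin{itemize}
\item[(i)] If $P=P(u,\sigma)$, then the subset of the unit cube where $|P|<h|\nabla_\sigma P|$ has measure $\lesssim h$.
\item[(ii)] If $P=P(u)$ and $l\ge1$, then $|\{u:|P|\le h,\ |P^{(l)}|\ge h'\}|\lesssim(h/h')^{1/l}$.
\end{itemize}
\end{lemma}

\begin{proof}
In one variable, $|P'/P|$ is at most $\deg P$ divided by the distance to the complex roots. This gives (i), by Fubini's theorem. Part (ii) is van der Corput's sublevel estimate, applied on boundedly many intervals.
\end{proof}

Integrals of semialgebraic functions need not be semialgebraic, but they are so up to logarithms.

\begin{lemma}\label{approx}
Let $f(x,\omega)$ be semialgebraic of complexity at most $N$, with $0\le f\le\delta^{-N}$ and $f=0$ for $|x|>\delta^{-N}$. There is a semialgebraic function $\tilde I(\omega)$, of complexity $O_N(1)$, such that $\tilde I\le\int f(x,\cdot)\,dx\lessapprox\tilde I+\delta^N$.
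\end{lemma}

\begin{proof}
For $x\in\R$, let $\tilde I(\omega)$ be the supremum of $t|J|$ over all $t>0$ and all intervals $J$ on which $f(\cdot,\omega)\ge t$. Each superlevel set has $O_N(1)$ components, so it suffices to sum over dyadic $t\ge\delta^{2N}$. In several variables, iterate with a larger $N$.
\end{proof}

Our parameters will be points $a=(u,\sigma)\in\R\times\R^k$, and we write $\sigma=\sigma(a)$. Let $\ba=(a_i)$ be a tuple for which the $\sigma(a_i)$ are affinely independent. Every $b$ then has a unique representation
$$\sigma(b)=\sum\beta_i(b)\sigma(a_i)+\pi(b),\qquad\sum\beta_i(b)=1,$$
with $\pi(b)$ orthogonal to the simplex spanned by the $\sigma(a_i)$. We call $b$ \emph{subordinate} to $\ba$ if all $|\beta_i(b)|\le1$. Let $w(\ba)$ be the least width of the simplex within its affine hull, with $w(\ba)=\infty$ for a single point. Note that
\begin{equation}\label{slab}
\text{the subordinate $b$ in the unit cube form a set of measure $\lesssim w(\ba)$.}
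\end{equation}

\begin{lemma}\label{select}
Let $P$ be an absolutely continuous measure on $\R\times\R^k$, of finite mass $\|P\|$.
\begin{itemize}
\item[(i)] The pairs $(\ba,b)$, $\ba=(a_1,\dots,a_{k-1})$, with $b$ subordinate to $\ba$ have $P^k$-measure at least $\|P\|^k/k$.
\item[(ii)] Let $v(a)$ and $e(\ba)$, $\ba=(a_0,\dots,a_k)$, be measurable $\R^k$-valued functions, with $v$ bounded. The pairs $(\ba,b)$ with $b$ subordinate to $\ba$ and
\begin{equation}\label{adm}
\max_i|v(a_i)-e(\ba)|\le3\delta^{-\epsilon}|v(b)-e(\ba)|+\delta
\end{equation}
have $P^{k+2}$-measure at least $c_0\|P\|^{k+2}$, where $c_0=c_0(k,\epsilon)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Almost every finite sample is in general position. If $\ba$ spans a simplex of maximal volume among the tuples of a sample, then all other points of the sample are subordinate to $\ba$. Indeed, replacing $a_i$ by $b$ multiplies the volume by at least $|\beta_i(b)|$. This gives (i).

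For (ii), let $m_0=\lceil2/\epsilon\rceil$ and take a sample $X_0$ of $(k+1)(m_0+1)+1$ points. Obtain $X_{m+1}$ from $X_m$ by removing a $(k+1)$-tuple of maximal volume, and let $D_m$ be the diameter of $v(X_m)$. For some $m\le m_0$ we must have $D_m\le\max\{\delta,\delta^{-\epsilon}D_{m+1}\}$. Let $\ba$ be the tuple removed from $X_m$, and choose $b\in X_{m+1}$ with $|v(b)-e(\ba)|\ge D_{m+1}/2$. Since $|v(a_i)-v(b)|\le D_m$, \eqref{adm} holds. Thus almost every sample contains a pair as required, and we integrate over all samples.
\end{proof}

\subsection{Dyadic frequency decomposition}
From now on we choose coordinates such that $D^2_{x'}\phi$ is invertible on $\Omega$. We fix exponents
$$q=p'=k+1+s,\qquad0\le s\le1.$$
Thus $d/(d-1)\le p\le(d-1)/(d-2)$, and $q\le2k$ because $k\ge2$.

For open $U\Subset\Omega$ let $S_U^\delta:=\{\Gamma(x)+he_d:x\in U,\ |h|\le\delta\}$ and
$$\M_U^\delta f(y):=\sup_{1\le t\le2}\lambda\int_{tS_U^\delta}|f(y-z)|\,dz.$$
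Given a measurable subset $X$ of a unit cube and a measurable $t:X\to[1,2]$, put
$$F_U^\delta(z):=\lambda\,|\{y\in X:y-z\in t(y)S_U^\delta\}|.$$
Let $B_U(\delta)$ be the least constant such that $\|F_U^\delta\|_q\le B_U(\delta)|X|^{1/q}$ for all $X$ and $t(\cdot)$. Clearly $B_U(\delta)\lesssim\lambda$. By duality and locality, $\M_U^\delta$ is of weak type $(p,p)$ with constant $\lesssim B_U(\delta)$.

\begin{lemma}\label{reduction}
If $B_U(\delta)\lesssim\delta^{-\epsilon}$ for all $U\Subset\Omega$ and $\epsilon>0$, then $p_c\le p$.
\end{lemma}

\begin{proof}
Write $A_tf=f*\mu_t$, and let $\mu=\sum_{j\ge0}\mu^j$ be a Littlewood--Paley decomposition. Put $\M^j_nf:=\sup_{2^n\le t\le2^{n+1}}|f*\mu^j_t|$. Stationary phase in $x'$ gives $|\hat\mu(\xi)|\lesssim|\xi|^{-k/2}$, so Sobolev's embedding in $t$ yields $\|\M_0^j\|_{2\to2}\lesssim2^{-j/2}$. If $\supp\eta\subset U$, the rapid decay of $\mu^j$ away from $\supp\mu$ shows that
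\begin{equation}\label{dom}
\M_0^jf\lesssim2^{\epsilon j}\M_U^\delta f+2^{-j}\M_{\rm HL}f,\qquad\delta=2^{-(1-\epsilon)j},
\end{equation}
where $\M_{\rm HL}$ is the Hardy--Littlewood operator. Fix $p<p_1<2$. Interpolation and scaling give $\|\M^j_n\|_{p_1\to p_1}\lesssim2^{-cj}$ for some $c>0$.

To sum in $n$ we use the bootstrapping argument of Nagel, Stein and Wainger \cite{NStW}, in the form due to Christ (see \cite{Ca}). Restrict to finitely many $n$, and let $K<\infty$ be the $L^{p_1}$-norm of the truncated operator $\M$. For $j\ge1$, the map $(f_n)\mapsto(\M^j_nf_n)$ has norm $\lesssim2^{-cj}$ on $L^{p_1}(\ell^{p_1})$. By positivity of $\mu$ it has norm $\lesssim K$ on $L^{p_1}(\ell^\infty)$. Its norm on $L^{p_1}(\ell^2)$ is therefore $\lesssim2^{-cjp_1/2}K^{1-p_1/2}$. Apply this to the Littlewood--Paley pieces of $f$ at frequencies $2^{j-n}$, and sum in $j$. We obtain $K\lesssim1+K^{1-p_1/2}$, uniformly in the truncation.
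\end{proof}

\section{The Legendre transform in $x'$ and decomposition into planks}\label{planks}

\subsection{The planks}
As in \cite{BIM}, we use the partial Legendre transform. Put $a=(u,\sigma):=(x_1,\nabla_{x'}\phi(x))$ and $\breve\phi(a):=\phi(x)-\sigma\cdot x'$. These are smooth coordinates, in which $\Gamma(x)$ becomes
$$Y(a)=(u,\ -\nabla_\sigma\breve\phi,\ 1+\breve\phi-\sigma\cdot\nabla_\sigma\breve\phi).$$
Define
$$\gamma:=\partial_u\breve\phi,\qquad v:=-\nabla_\sigma\gamma,\qquad n:=(-\gamma,-\sigma,1).$$
Then $\nabla\phi(x)=(\gamma,\sigma)$, the vector $n$ is normal to $S$, $\partial_uY=(1,v,\gamma+\sigma\cdot v)$, and $n\cdot Y\sim1$.

Fix $U\Subset U'\Subset\Omega$, fix $X$ and $t(\cdot)$, and let
$$0<\epsilon\le\theta\le1/100,\qquad R:=\delta^{-\theta}.$$
Cover the parameter set of $U$ by $O(\delta^{-(d-1)\epsilon})$ cubes $\mathcal C$ of side $\delta^\epsilon$. For each cube we \emph{replace $\breve\phi$ by its Taylor polynomial} of degree $\lceil30/\epsilon\rceil$ at the center. On the concentric cube of side $\delta^{\epsilon/2}$ the error is $O(\delta^{10})$ in $C^3$, which is negligible in all that follows. Thus $Y,\gamma,v,n$ are polynomials of bounded degree, with bounded coefficients.

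Let $r(a)$ be the largest dyadic number $r\le\delta^\epsilon$ such that
\begin{equation}\label{defr}
|\partial_u^l\gamma(a)|\le\delta r^{-l-1},\qquad|\partial_u^lv(a)|\le\delta^{1/2}r^{-l-1}\qquad\text{for all }l\ge1.
\end{equation}
Then $r(a)\gtrsim\delta^{1/2}$. Put $\A_r:=\{a\in3\mathcal C:r(a)=r\}$, and define the \emph{plank}
$$T_a:=\{z:|z_1|\le r(a),\ |z'-z_1v(a)|_\infty\le\delta^{1/2},\ |n(a)\cdot z|\le\delta\}.$$
The thicker plank $T_a^\flat$ is defined in the same way, with $|n(a)\cdot z|\le R\delta$.

In the next two lemmas, exponents $O(1)$ may depend on $\epsilon$. We assume $1\le K\le\delta^{-\epsilon_1}$, with $\epsilon_1=\epsilon_1(\epsilon)>0$ so small that all these powers of $K$ are at most $\delta^{-\epsilon/4}$.

\begin{lemma}\label{geometry}
Let $a\in\A_r$.
\begin{itemize}
\item[(i)] If $b=a+(\omega,\zeta)$ with $|\omega|\le Kr$ and $|\zeta|\le K\delta^{1/2}$, then $r(b)\gtrsim K^{-O(1)}r$ and $Y(b)-Y(a)\in CK^{O(1)}T_a$.
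\item[(ii)] If $z\in KT_a$, then $Y(a)+z=Y(b)+he_d$, where $|h|\lesssim K^{O(1)}\delta$ and $b=a+(z_1,\zeta)$ with $|\zeta|\lesssim K^{O(1)}\delta^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand first in $u$, using \eqref{defr}. Then expand in $\sigma$, to first order for $\gamma$ and to order zero for $v$, and do the same for their $u$-derivatives. Since $\nabla_\sigma\gamma=-v$ and $r\le1$, the bounds \eqref{defr} persist at $a_t:=a+t(\omega,\zeta)$, $0\le t\le1$, up to a factor $CK^{O(1)}$. Moreover,
$$|\gamma(a_t)-\gamma(a)+t\,v(a)\cdot\zeta|\lesssim K^{O(1)}\delta/r,\qquad|v(a_t)-v(a)|\lesssim K^{O(1)}\delta^{1/2}/r.$$
The velocity $\dot Y$ of $Y(a_t)$ therefore satisfies $\dot Y_1=\omega$ and $|\dot Y'-\omega v(a)|\lesssim K^{O(1)}\delta^{1/2}$. Since $n(a_t)\cdot\dot Y=0$, also
$$|n(a)\cdot\dot Y|=|(\gamma(a_t)-\gamma(a))\omega+t\zeta\cdot\dot Y'|\lesssim K^{O(1)}\delta.$$
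This proves (i). For (ii), note that $Y'(a+(z_1,0))$ is within $CK^{O(1)}\delta^{1/2}$ of $Y'(a)+z'$, by (i). The inverse function theorem provides $\zeta$, because $D_\sigma^2\breve\phi$ is invertible. Then (i) bounds $h=n(a)\cdot(z+Y(a)-Y(b))$.
\end{proof}

\subsection{Sums of planks}
Choose an even function $\varphi_0(t)\sim(1+|t|)^{-N}$ with $\supp\hat\varphi_0\subset[-1,1]$, where $N=N(\epsilon)$ is large. (Convolve $(1+|t|)^{-N}$ with a non-negative band-limited Schwartz function.) For a parallelepiped $T=\Lambda([-1,1]^d)$, with $\Lambda$ linear, put $\varphi_T(\Lambda z):=|T|^{-1}\prod_i\varphi_0(z_i)$. Then $|\xi\cdot z|\le d$ for $\xi\in\supp\hat\varphi_T$ and $z\in T$.

Let $\nu_a$ be the image of $\chi_X\,dy$ under $y\mapsto y-t(y)Y(a)$, and define
$$G_a:=\nu_a*\varphi_{T_a},\qquad G_a^\flat:=\nu_a*\varphi_{T_a^\flat},\qquad H_a:=\nu_a*\kappa_a.$$
Here $\hat\kappa_a(\xi):=\hat\varphi_{T_a}(\xi)(1-\chi_0(R\delta\xi_d))$, where $\chi_0$ is an even smooth cut-off equal to $1$ on $[-1,1]$. For a set $A$ we write $G_A:=\int_AG_a\,da$, and similarly $G_A^\flat$ and $H_A$.

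\begin{lemma}\label{compare}
We have
$$F_U^\delta\lesssim\sum_{\mathcal C}\sum_rG_{\A_r},\qquad G^\flat_{\A_r}\lesssim\delta^{-2\epsilon}F_{U'}^{R\delta^{1-\epsilon}}+\mathcal R,$$
where $\|\mathcal R\|_q\lesssim|X|^{1/q}$.
\end{lemma}

\begin{proof}
Let $z\in tS_U^\delta$, so that $z=tY(b)+O(\delta)$ with $b$ in some cube $\mathcal C$. Consider all $a$ with $a-b=(\omega,\zeta)$, $|\omega|\le r(b)$, $|\zeta|\le\delta^{1/2}$. Lemma \ref{geometry}(i), applied at $b$ and at $a$, gives $r(a)\sim r(b)$ and $z-tY(a)\in CT_a$. These $a$ form a set of measure $\sim\lambda|T_a|$. Hence $\int\varphi_{T_a}(z-tY(a))\,da\gtrsim\lambda$, which proves the first estimate.

For the second, take $K=\delta^{-\epsilon_1}$. If $N$ is large, the part of $\varphi_{T_a^\flat}$ outside $KT_a^\flat$ has $L^q$-norm at most $1$, and this part gives $\mathcal R$. Now suppose that $z-tY(a)\in KT_a^\flat$. By Lemma \ref{geometry}(ii), $z\in tS_{U'}^{R\delta^{1-\epsilon}}$, and $a$ lies in a set of measure $\lesssim K^{O(1)}r\delta^{k/2}$ determined by $z/t$. Since $\varphi_{T_a^\flat}\lesssim(Rr\delta^{k/2+1})^{-1}$, the estimate follows.
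\end{proof}

Let $a\in\A_r$. The product form of $\varphi_T$ gives
\begin{gather}
G_a(z+\omega)\sim G_a(z+(n(a)\cdot\omega)e_d)\quad\text{if }|\omega_1|\lesssim r,\ |\omega'-\omega_1v(a)|\lesssim\delta^{1/2},\label{const}\\
\frac1{R\delta}\int_{|h|\lesssim R\delta}G_a(z+he_d)\,dh\lesssim G_a^\flat(z),\qquad|G_a-H_a|\lesssim G_a^\flat(z).\label{avg}
\end{gather}
Furthermore,
\begin{equation}\label{height}
G_a\lesssim\lambda,\qquad\int_{|h|\lesssim\delta^{1/2}}G_a(z+he_d)\,dh\lesssim1.
\end{equation}
To see this, let $T$ be a translate of the plank $T_a$ with its thickness changed to any $h\le\delta^{1/2}$. Then $\nu_a(T)\le|T+[1,2]Y(a)|\lesssim r\delta^{k/2}$. Use this with $h=\delta$ and with $h=\delta^{1/2}$.

\subsection{$L^2$-estimates}
Let $\mathcal E$ be the set of $a\in3\mathcal C$ such that
$$|\partial_u^l\gamma(a)|<R^2\delta^{1/2}|\partial_u^lv(a)|\qquad\text{for some }l\ge1.$$
By Lemma \ref{poly}(i), $|\mathcal E|\lesssim R^2\delta^{1/2}$. For $A\subset\A_r$ put
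$$m(A):=\sup_\xi|\{a\in A:\xi\in\supp\hat\kappa_a\}|.$$

\begin{lemma}\label{L2}
We have $m(A)\lesssim R^k\delta^{k/2}$. If $A\cap\mathcal E=\emptyset$, then $m(A)\lesssim R^{k+1}r\delta^{k/2}$. Moreover,
\begin{equation}\label{orth}
\int_A\|H_a\|_2^2\,da\lesssim\lambda\,m(A)|X|,\qquad\|H_A\|_2^2\lesssim\lambda\,m(A)^2|X|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\xi_d(-\gamma^*,-\sigma^*,1)\in\supp\hat\kappa_a$, so that $|\xi_d|\ge\lambda/R$. Pairing $\xi$ with the vectors $(0,\zeta,\sigma\cdot\zeta)$, $|\zeta|\le\delta^{1/2}$, and $r\partial_uY(a)$ of $T_a$, we find
\begin{equation}\label{freq}
|\sigma-\sigma^*|\lesssim R\delta^{1/2},\qquad|\gamma(a)-\gamma^*+(\sigma-\sigma^*)\cdot v(a)|\lesssim R\delta/r.
\end{equation}
The first inequality gives the first claim.

For the second claim, fix $\sigma$. We must show that the admissible $u$ have measure $\lesssim Rr$. This is trivial if $2r>\delta^\epsilon$. Otherwise \eqref{defr} fails for $2r$, and for $a\notin\mathcal E$ this forces $|\partial_u^l\gamma(a)|\gtrsim\delta r^{-l-1}$ for some $l\ge1$. The $l$-th $u$-derivative of the second expression in \eqref{freq} obeys the same lower bound, again because $a\notin\mathcal E$. Now apply Lemma \ref{poly}(ii).

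Finally, let $\mathcal U(y,t):=\int_A(\kappa_a*f_a)(y-tY(a))\,da$, with arbitrary $f_a\in L^2$. Its frequencies are $O(\lambda)$. Plancherel's theorem, the Cauchy--Schwarz inequality in $a$ and Sobolev's embedding in $t$ yield
\begin{equation}\label{sob}
\Big\|\sup_{1\le t\le2}|\mathcal U(\cdot,t)|\Big\|_2^2\lesssim\lambda\,m(A)\int_A\|\kappa_a*f_a\|_2^2\,da.
\end{equation}
Since $\int_A\langle H_a,f_a\rangle\,da=\int_X\mathcal U(y,t(y))\,dy$, the first estimate in \eqref{orth} follows by duality. The second follows from it by another use of Plancherel and Cauchy--Schwarz.
\end{proof}

By \eqref{avg}, $G_A\le2|H_A|$ wherever $G_A\ge\delta^{-\epsilon}G_A^\flat$. Consequently, for every $\rho>0$,
\begin{equation}\label{low}
\int_{\{\delta^{-\epsilon}G_A^\flat\le G_A\le\rho\}}G_A^q\lesssim\rho^{q-2}\lambda\,m(A)^2|X|.
\end{equation}

\section{First steps in the proofs of Theorems \ref{main} and \ref{cubic}}\label{first}

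Fix a measurable set $A\subset\A_r$, and write $G=G_A$ and $G^\flat=G_A^\flat$. To an affine function $L$ on $\R^k$ we associate the vector $V_L:=(1,-\nabla L,L(0))$, which satisfies
\begin{equation}\label{VL}
n(b)\cdot V_L=-\big(\gamma(b)-L(\sigma(b))\big),
\end{equation}
and the \emph{flat set}
$$\Fl(L):=\{b\in A:|\gamma(b)-L(\sigma(b))|\le R^2\delta/r,\ \ |v(b)+\nabla L|\le\delta^{1/2}/r\}.$$
Up to a factor $R^2$, the planks of a flat set all contain the segment $[-r,r]V_L$. With $c_0$ as in Lemma \ref{select}, let
$$E:=\Big\{z:\ G\ge\delta^{-\epsilon}G^\flat,\quad G\ge R^3\delta^{-1/2},\quad\sup_LG_{\Fl(L)}>\frac{c_0}3G\Big\}.$$
By \eqref{height}, $E$ is empty if $|A|\lesssim R^2\delta^{1/2}$.

\begin{prop}\label{broad}
$\displaystyle\int_{\R^d\setminus E}G^q\lesssim\delta^{-C\epsilon}\|G^\flat\|_q^q+R^C|X|.$
\end{prop}

\begin{proof}
The set where $G<\delta^{-\epsilon}G^\flat$ is controlled by the first term. Off this set, the region where $G<R^3\delta^{-1/2}$ contributes $\lesssim R^C\delta^{k-q/2}|X|\le R^C|X|$, by \eqref{low} and $q\le2k$. There remain the points $z$ at which only the third condition defining $E$ fails. Fix such a $z$, and let $P$ be the measure $G_b(z)\,db$ on $A$.

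For $\ba=(a_0,\dots,a_k)$, let $L$ be the affine function with $L(\sigma(a_i))=\gamma(a_i)$ for all $i$. Put $e(\ba):=-\nabla L$ and $\tau(b):=\gamma(b)-L(\sigma(b))$. Lemma \ref{select}(ii) provides pairs $(\ba,b)$ of total measure at least $c_0G(z)^{k+2}$. Each of them satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $w(\ba)<R^2\delta^{1/2}$, or $|\tau(b)|<R^2\delta^{1/2}|v(b)-e(\ba)|$;
\item[(b)] $b\in\Fl(L)$;
\item[(c)] $w(\ba)\ge R^2\delta^{1/2}$ and $|\tau(b)|\ge R^2\max\{\delta/r,\ \delta^{1/2}|v(b)-e(\ba)|\}$.
\end{itemize}
Note that $v-e(\ba)=-\nabla_\sigma\tau$. By \eqref{slab} and Lemma \ref{poly}(i), for fixed $\ba$ the $b$ of type (a) have Lebesgue measure $\lesssim R^2\delta^{1/2}$. Their $P$-measure is thus $\lesssim R^2\delta^{-1/2}\ll G(z)$. Those of type (b) have $P$-measure at most $c_0G(z)/3$. So the pairs of type (c) have measure at least $c_0G(z)^{k+2}/3$.

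Let $A(\ba,\tau)$ be the set of subordinate $b$ which satisfy \eqref{adm}, (c) and $\tau\le|\tau(b)|<2\tau$. This set does not depend on $z$, and only $O(\log(1/\delta))$ dyadic values $\tau$ occur. Since $G_{A(\ba,\tau)}\le G_{A(\ba,\tau)}^s\,G^{1-s}$, we obtain
\begin{equation}\label{pw}
G(z)^q\lesssim\sum_\tau\int_{A^{k+1}}\prod_{i=0}^kG_{a_i}(z)\;G_{A(\ba,\tau)}(z)^s\,d\ba.
\end{equation}

Fix $\ba$ and $\tau$ with $A(\ba,\tau)\ne\emptyset$. We average the integrand over the points $z+\omega+tV_L$, where $|t|\le R\delta/\tau$ and $\omega$ ranges over
$$D:=\{\omega:\omega_1=0,\ |n(a_i)\cdot\omega|\le R\delta\text{ for }i=0,\dots,k\}.$$
By (c) we have $|\omega'|\lesssim\delta^{1/2}$ and $|t|\le r$. By (c), \eqref{adm} and $\delta^{-\epsilon}\le R$, we also have $|t||v(a)-e(\ba)|\lesssim\delta^{1/2}$ for $a=a_0,\dots,a_k$ and for $a\in A(\ba,\tau)$. So \eqref{const} applies to the displacement $\omega+tV_L$ for all these $a$. In view of \eqref{VL},
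\begin{align*}
G_{a_i}(z+\omega+tV_L)&\sim G_{a_i}(z+(n(a_i)\cdot\omega)e_d),\\
G_b(z+\omega+tV_L)&\sim G_b(z+(n(b)\cdot\omega-t\tau(b))e_d).
\end{align*}
Here $|n(b)\cdot\omega|\lesssim R\delta$, because $b$ is subordinate. By \eqref{avg}, the $t$-average of the second function is $\lesssim G_b^\flat(z)$. As $s\le1$, Jensen's inequality shows that the $t$-average of $G^s_{A(\ba,\tau)}$ is $\lesssim G^\flat(z)^s$.

The numbers $n(a_i)\cdot\omega$ are independent linear coordinates on $D$. By \eqref{avg} again, the full average is therefore $\lesssim\prod_iG_{a_i}^\flat(z)\,G^\flat(z)^s$. Averaging does not change the integral in $z$. Hence the right-hand side of \eqref{pw} has integral $\lessapprox\|G^\flat\|_q^q$.
\end{proof}

\section{On the contribution by the flat sets}\label{flat}

We now compare the contribution of $E$ with the configuration in which all planks are centered at the origin. Put
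$$\Phi_A:=\lambda\int_A\chi_{R^7T_a}\,da,\qquad\Sigma_A(b):=\lambda\int_{R^7T_b}\Phi_A^{q-1}.$$

\begin{prop}\label{flatprop}
If $A\subset\A_r\setminus\mathcal E$ is semialgebraic of bounded complexity, then
$$\int_EG^q\lesssim R^C|X|\sup_{b\in A}\Sigma_A(b).$$
\end{prop}

\begin{proof}
\emph{Step 1: a three-dimensional slice.}
In this proof $\ba=(a_1,\dots,a_{k-1})$ denotes a tuple with $w(\ba)\ge\delta^{1/2}$ which lies in some flat set $\Fl(L_\ba)$. We choose $L_\ba$ semialgebraically. Let $\Delta(\ba)$ be the $(k-2)$-dimensional volume of the simplex, with $\Delta(\ba)=1$ for $k=2$. The vectors $\pi(b)$ lie in the orthogonal complement of the simplex, which we identify with $\R^2$.

Let $\B$ be the set of $b$, subordinate to $\ba$, such that $|\pi(b)|\ge\delta^{1/2}$ and $\ba\cup\{b\}$ lies in some flat set. For $b\in\B$ and $\tilde z=(\zeta,\tilde z_3)\in\R^2\times\R$, define
\begin{align*}
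\bp(b)&:=\big(\delta^{-1/2}\pi(b),\ r\lambda(\gamma(b)-L_\ba(\sigma(b)))\big)\in\R^3,\\
Z(\tilde z)&:=r\tilde z_3V_{L_\ba}+\delta^{1/2}(0,\zeta,\sigma(a_1)\cdot\zeta)\in\R^d.
\end{align*}
For $|\tilde z|\lesssim1$, \eqref{VL} and the definition of flat sets give
\begin{equation}\label{slice}
n(b)\cdot Z=-\delta\,\bp(b)\cdot\tilde z,\qquad Z-(n(b)\cdot Z)e_d\in CT_b,\qquad Z\in CR^2T_{a_i}.
\end{equation}

Suppose that $\ba\cup\{b\}\subset\Fl(L)$. Then $|\nabla(L-L_\ba)|\le2\delta^{1/2}/r$, and $|L-L_\ba|\le2R^2\delta/r$ at the points $\sigma(a_i)$. Since $b$ is subordinate, it follows that
\begin{equation}\label{plane}
\bp_3(b)=e_1\bp_1(b)+e_2\bp_2(b)+O(R^2).
\end{equation}
Here $e\in\R^2$ is the projection of $r\delta^{-1/2}\nabla(L-L_\ba)$. It does not depend on $b$, and $|e|\le2$.

Split $\B$ according to which of $|\bp_1|,|\bp_2|$ is larger, and according to the dyadic size $h\ge1/2$ of the larger one. By symmetry we only describe the parts $\B_h$ on which $|\bp_2|\le|\bp_1|\in[h,2h)$. There we put
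$$\Theta(b):=h\,\big(\bp_2(b)/\bp_1(b),\ \bp_3(b)/\bp_1(b)\big)\in\R^2.$$
By \eqref{plane}, $|\Theta|\lesssim R^2h$. Moreover, if $\ba\subset\Fl(L)$, then $\Theta(\B_h\cap\Fl(L))$ lies within distance $O(R^2)$ of the line
$$\mathfrak l_e:=\{(\vartheta,\,he_1+e_2\vartheta):\vartheta\in\R\}.$$

\smallskip
\emph{Step 2: decomposition of $\B_h$.}
Let $R_1:=R^6$, and let $N(b)$ be the measure of the set of $b'\in\B_h$ with $|\Theta(b')-\Theta(b)|\le R_1$. By Lemma \ref{approx} there is a semialgebraic $\tilde N$ with $\tilde N\le N\lessapprox\tilde N+\delta^{10}$. Since $|\Theta|\le\lambda$, the set where $\tilde N\lesssim\delta^{10}$ has measure $\lessapprox\delta^8$.

For dyadic $W\ge\delta^{10}$, let $\B_{h,W}:=\{b\in\B_h:W\le\tilde N(b)<2W\}$, and let $\Xi$ be the open $R_1$-neighborhood of $\Theta(\B_{h,W})$. For $b\in\B_{h,W}$, let $\ell(b)$ be the supremum of the lengths of those segments $I\subset\Xi$ which lie on some line $\mathfrak l_e$, $|e|\le2$, and have distance at most $R_1/2$ from $\Theta(b)$. Then $1\le\ell(b)\le\lambda$. For dyadic $\ell$ put
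$$\B_\iota:=\{b\in\B_{h,W}:\ell\le\ell(b)<2\ell\},\qquad\iota=(h,W,\ell).$$
The number of indices $\iota$ is $\lessapprox1$. The sets $\B_\iota$ depend on $\ba$, but not on $z$.

We claim that
\begin{equation}\label{flatmass}
|\B_\iota\cap\Fl(L)|\lessapprox\ell W\qquad\text{whenever }\ba\subset\Fl(L).
\end{equation}
Indeed, $\Xi$ is semialgebraic of bounded complexity, so $\Xi\cap\mathfrak l_e$ has $O(1)$ components. Each point $\Theta(b)$ in question lies within $R_1/2$ of a component, and this component has length at most $2\ell$. These points are therefore covered by $O(\ell)$ discs of diameter $R_1$, and each disc accounts for measure $\lessapprox W$.

Now let $z\in E$, and choose $L$ with $G_{\Fl(L)}(z)\gtrsim G(z)$. Apply Lemma \ref{select}(i) to the measure $G_b(z)\,db$ on $\Fl(L)$. We may discard the pairs with $w(\ba)<\delta^{1/2}$, $|\pi(b)|<\delta^{1/2}$ or $\tilde N(b)\lesssim\delta^{10}$. Indeed, for fixed $\ba$ these $b$ have Lebesgue measure $\lesssim\delta^{1/2}$, hence mass $\lesssim\delta^{-1/2}\ll G(z)$. With $P_\iota:=G_{\B_\iota\cap\Fl(L)}(z)$, this gives
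$$G(z)^k\lesssim\sum_\iota\int_{\ba\subset\Fl(L)}\prod_{i=1}^{k-1}G_{a_i}(z)\,P_\iota\,d\ba.$$
The terms with $P_\iota<\delta^{\epsilon/2}G(z)$ can be absorbed into the left-hand side. For the other terms, positivity, \eqref{avg} and $G^\flat(z)\le\delta^\epsilon G(z)$ give
$$H_{\B_\iota}(z)\ge P_\iota-CG^\flat(z)\ge P_\iota/2.$$
Also $P_\iota\lessapprox\lambda\ell W$, by \eqref{flatmass}. Multiplying by $G(z)^{1+s}\le(\delta^{-\epsilon/2}P_\iota)^{1+s}$, we arrive at
\begin{equation}\label{signed}
G(z)^q\lesssim R^C\sum_\iota(\lambda\ell W)^s\int\prod_{i=1}^{k-1}G_{a_i}(z)\,|H_{\B_\iota}(z)|^2\,d\ba,\qquad z\in E.
\end{equation}
The right-hand side no longer involves $L$.

\smallskip
\emph{Step 3: orthogonality in the slice.}
Let $b,b'\in\B_h$, and suppose that $\int\prod_iG_{a_i}H_bH_{b'}\,dz\ne0$. Then there are frequencies $\xi$ of $H_b$, $\xi'$ of $H_{b'}$ and $\xi^i$ of $G_{a_i}$ whose sum is zero. Pair this identity with $Z(\tilde z)$, $|\tilde z|\le1$. By \eqref{slice},
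$$|t\,\bp(b)+t'\bp(b')|\lesssim R^2,\qquad t:=\delta\xi_d,\quad t':=\delta\xi'_d,\quad R^{-1}\le|t|,|t'|\lesssim1.$$
Thus $\bp(b)$ is within $O(R^3)$ of a multiple of $\bp(b')$. Since $|\Theta(b')|\lesssim R^2h$, it follows that $|\Theta(b)-\Theta(b')|\lesssim R^5$, and hence $|\Theta(b)-\Theta(b')|\le R_1$. Using $2|H_bH_{b'}|\le|H_b|^2+|H_{b'}|^2$, we conclude that
$$\int\prod_iG_{a_i}|H_{\B_\iota}|^2\,dz\lessapprox W\int_{\B_\iota}\int\prod_iG_{a_i}|H_b|^2\,dz\,db.$$

Because of the Fourier support of $H_b$, we have $|H_b|^2\lesssim|H_b|^2*\varphi_{T_b}$. The inner integral is therefore bounded by a constant times $\|H_b\|_2^2$ times the largest average of $\prod_iG_{a_i}$ over a translate of $T_b$. Such a translate is foliated by the sets $\{z+(0,\zeta,\sigma(b)\cdot\zeta):|\zeta|_\infty\le\delta^{1/2}\}$, $\zeta\in\R^k$. On each of them, by \eqref{const}, $G_{a_i}$ is comparable to $G_{a_i}(z+h_ie_d)$ with $h_i:=(\sigma(b)-\sigma(a_i))\cdot\zeta$.

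Use $h_1,\dots,h_{k-1}$ and one orthogonal coordinate as variables. The Jacobian is $\sim\Delta(\ba)|\pi(b)|\sim\Delta(\ba)h\delta^{1/2}$. By \eqref{height}, the average is $\lesssim\delta^{-k/2}/(h\Delta(\ba))$. We integrate \eqref{signed} and apply Lemma \ref{L2}, which gives $\int_A\|H_b\|_2^2\,db\lesssim R^C\lambda r\delta^{k/2}|X|$. The result is
\begin{equation}\label{schur}
\int_EG^q\lesssim R^C|X|\,\sup_{b\in A}\int\frac{\lambda rW(\lambda\ell W)^s}{h\,\Delta(\ba)}\,d\ba.
\end{equation}
Here we integrate over those $\ba$ for which $b$ lies in some $\B_\iota$, and $\iota=(h,W,\ell)$ denotes that index.

\smallskip
\emph{Step 4: comparison with $\Sigma_A$.}
Fix such $b$ and $\ba$. Choose a segment $I\subset\Xi\cap\mathfrak l_e$ as in the definition of $\ell(b)$, of length $\sim\ell$. Let $\B^I$ be the set of $b'\in\B_h$ with $\Theta(b')$ within $2R_1$ of $I$. Then $b\in\B^I$. By considering $5R_1$-separated points of $I$, we see that $|\B^I|\gtrsim\ell W/R_1$.

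Put $x_j:=\tilde z_j+e_j\tilde z_3$ for $j=1,2$, and consider the $\tilde z$ with
$$|hx_1+\Theta_1(b)x_2|\le1,\qquad|x_2|\le1/\ell,\qquad|\tilde z_3|\le1.$$
They form a bounded set of measure $\sim1/(h\ell)$. For such $\tilde z$ and $b'\in\B^I$,
$$|\bp(b')\cdot\tilde z|\lesssim|hx_1+\Theta_1(b')x_2|+R_1\lesssim R_1.$$

Next, consider the $\omega=(0,\omega',\omega_d)$ with $\omega'$ parallel to the simplex and $|n(a_i)\cdot\omega|\le\delta$ for all $i$. They form a set of $(k-1)$-dimensional measure $\sim\delta^{k-1}/\Delta(\ba)$. They satisfy $|\omega'|\lesssim\delta^{1/2}$, and $|n(b')\cdot\omega|\lesssim\delta$ for all subordinate $b'$.

Let $\mathcal K$ be the set of all sums $Z(\tilde z)+\omega$. Then $|\mathcal K|\sim r\delta^k/(h\ell\Delta(\ba))$. By \eqref{slice}, $\mathcal K$ lies in $R^7T_{a_i}$ for every $i$, and in $R^7T_{b'}$ for every $b'\in\B^I$. In particular $\Phi_A\ge\lambda|\B^I|$ on $\mathcal K$. Write $\Phi_A^{q-1}=\Phi_A^{k-1}\Phi_A^{1+s}$, and expand the first factor as an integral in $\ba$. We find
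$$\Sigma_A(b)\ge\lambda^{k+1+s}\int|\mathcal K|\,|\B^I|^{1+s}\,d\ba\gtrsim R^{-12}\int\frac{\lambda rW(\lambda\ell W)^s}{h\,\Delta(\ba)}\,d\ba.$$
Together with \eqref{schur}, this proves the proposition.
\end{proof}

\section{Conclusion of the proofs of Theorems \ref{main} and \ref{cubic}}\label{concl}

In both cases we shall prove the recursive estimate
\begin{equation}\label{rec}
B_U(\delta)\lesssim\delta^{-C\epsilon}B_{U'}(R\delta^{1-\epsilon})+R^C.
\end{equation}
Let us first check that it implies $p_c\le p$. Let $\beta\le1$ be the infimum of all $\beta'\ge0$ such that $B_U(\delta)\lesssim\delta^{-\beta'}$ for every $U\Subset\Omega$. Then \eqref{rec} gives
$$\beta\le\max\{(1-\theta-\epsilon)\beta+C\epsilon,\ C\theta\}.$$
Since $C$ depends only on $d$, we may let $\epsilon\to0$ and then $\theta\to0$. Thus $\beta=0$, and Lemma \ref{reduction} applies.

There are $\lesssim\delta^{-C\epsilon}$ pairs $(\mathcal C,r)$. By Lemma \ref{compare} and Proposition \ref{broad}, \eqref{rec} follows once each $\A_r$ is split into $O(1)$ sets $A$ satisfying
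\begin{equation}\label{goal}
\int_EG_A^q\lesssim R^C|X|.
\end{equation}
For $A=\A_r\cap\mathcal E$ the set $E$ is empty. So we only need to consider $A_0:=\A_r\setminus\mathcal E$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{necprop} and Greenleaf's theorem,
$$\frac d{d-1}\le p_\star\le p_c\le\frac{d-1}{d-2}.$$
We may therefore assume that $p_\star<(d-1)/(d-2)$. It suffices to show that $p_c\le p$ for every rational $p$ with $p_\star<p<(d-1)/(d-2)$. For such $p$, \eqref{star} holds if $\Omega$ is small enough.

By Lemma \ref{geometry}(ii), the planks $T_a$ satisfy the hypotheses of Lemma \ref{bush}. After dilating by $R^7$, that lemma gives
$$\int_A\Sigma_A(b)\,db=\int\Phi_A^q\lessapprox R^{7d}|A|\qquad\text{for every measurable }A\subset\A_r.$$
Suppose that $A_i$ is semialgebraic. As $q$ is rational, two applications of Lemma \ref{approx} yield a semialgebraic $\tilde\Sigma$ with $\tilde\Sigma\le\Sigma_{A_i}\lessapprox\tilde\Sigma+1$. Put
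$$A_{i+1}:=\{b\in A_i:\tilde\Sigma(b)>R^{7d+2}\}.$$
Then $|A_{i+1}|\le|A_i|/R$. On $A:=A_i\setminus A_{i+1}$ we have $\Sigma_A\le\Sigma_{A_i}\lesssim R^{7d+3}$, so Proposition \ref{flatprop} gives \eqref{goal} for this set.

After $\lceil1/\theta\rceil$ steps the remaining set has measure at most $\delta$, and its set $E$ is empty. The number of steps does not depend on $\delta$, so all complexities stay bounded. This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Take $q=d=k+2$. The symmetric form $\partial_eD^2\phi(0)$ is non-zero, so its quadratic form does not vanish at some vector not parallel to $e$. Choose coordinates in which $e$ is the first basis vector and this vector lies in the $x'$-space. With $Q:=D^2_{x'}\phi(0)$, we then have
$$D^2_\sigma\gamma(0)=Q^{-1}\big(\partial_1D^2_{x'}\phi(0)\big)Q^{-1}\ne0.$$
Hence some second directional derivative of $\gamma$ in $\sigma$ is bounded away from zero, provided $\Omega$ is small. Lemma \ref{poly}(ii) gives $|\Fl(L)|\lesssim R(\delta/r)^{1/2}$ for every $L$. For $A=A_0$ it follows that $G_A\lesssim R(\delta r)^{-1/2}$ on $E$. By \eqref{low} and Lemma \ref{L2},
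$$\int_EG_A^q\lesssim R^C(\delta r)^{-k/2}\lambda r^2\delta^k|X|=R^Cr(\delta/r)^{k/2-1}|X|\lesssim R^C|X|.$$
This is \eqref{goal}. Thus $p_c\le d/(d-1)$, and the reverse inequality is part of Proposition \ref{necprop}.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{example}

Let $\phi$ be as in \eqref{ex}, so that $k=9$. Put $\mathrm d(x'):=\max_{|\alpha|=2,3}|x_\alpha-w^\alpha|$. Then $g\sim\mathrm d^{70}$ and $|\nabla g|\lesssim\mathrm d^{69}$. The matrix $Q:=D^2_{x'}\phi$ is close to $2I$, and near the origin
\begin{equation}\label{schurc}
\begin{gathered}
|v|=|2x_1Q^{-1}\nabla g|\lesssim g^{1/2},\\
\partial_u\gamma=2g+n(n-1)x_1^{n-2}-4x_1^2\,\nabla g\cdot Q^{-1}\nabla g\ge g.
\end{gathered}
\end{equation}
Since $\partial_u\gamma$ is the Schur complement of $Q$ in $D^2\phi$, the function $\phi$ is convex near the origin.

\subsection{An affine estimate for the gradient map}

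\begin{lemma}\label{oberlin}
For every convex set $\O\subset\R^{10}$ of finite positive volume,
$$|\{x\in\Omega:\nabla\phi(x)\in\O\}|\lesssim|\O|^{1/10}\log(2+|\O|^{-1}).$$
\end{lemma}

\begin{proof}
Let $\O'\subset\R^9$ be convex, and let $\mathcal D$ be the set of $w\in[-1,1]^2$ with $(w^\alpha)_{1\le|\alpha|\le3}\in\O'$. We first show that
\begin{equation}\label{ver}
|\mathcal D|\lesssim|\O'|^{1/10}\log(2+|\O'|^{-1}).
\end{equation}
Assume $|\mathcal D|>0$. By dyadic pigeonholing there are $l_1,l_2>0$ with $l_1l_2\gtrsim|\mathcal D|/\log(2+|\mathcal D|^{-1})$, such that the vertical sections of $\mathcal D$ have measure at least $l_2$ over a set of abscissas of measure $l_1$. Choose four such abscissas $c_0,\dots,c_3$, separated by $\gtrsim l_1$. Over $c_i$ choose $4-i$ points of $\mathcal D$, separated by $\gtrsim l_2$.

Evaluate the polynomials $w_2^j\prod_{i'<i}(w_1-c_{i'})$, $i+j\le3$, at these ten points. The matrix is block triangular with Vandermonde blocks, and its determinant has modulus $\gtrsim l_1^{3+4+3}\,l_2^{6+3+1}$. This modulus is $9!$ times the volume of a simplex contained in $\O'$, and \eqref{ver} follows.

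Now we may assume that $\O$ lies in the unit ball. Let $\O'$ be its projection to the $\sigma$-space, and let $\tau$ be the maximal length of its fibers, so that $|\O|\sim\tau|\O'|$. Since $\sigma=2x'+O(\mathrm d(x')^{69})$, we have $\mathrm d(\sigma/2)\sim\mathrm d(x')$.

Consider the $\sigma\in\O'$ with $\mathrm d(\sigma/2)\sim\ell$. The set $\{\mathrm d\lesssim\ell\}$ is foliated by a seven-parameter family of translates of the Veronese surface. By \eqref{ver}, these $\sigma$ have measure $\lesssim\ell^7|\O'|^{1/10}\log(2+|\O|^{-1})$. For each of them, \eqref{schurc} confines $u$ to a set of measure $\lesssim\min\{1,\tau\ell^{-70}\}$. Finally, $\sum_\ell\ell^7\min\{1,\tau\ell^{-70}\}\lesssim\tau^{1/10}$, where $\ell$ runs over the dyadic numbers.
\end{proof}

\subsection{Testing on ellipsoids}
Take $p=11/10$ and $q=11$. For a centered parallelepiped $T$, let $f_T$ be the function $\varphi_T$ formed with the fixed exponent $N=2$. Let $B'_U(\delta)$ be the least constant such that
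$$\int F_U^\delta f_T\le B'_U(\delta)\,|T|^{-1/q}|X|^{1/q}$$
for all $T$, $X$ and $t(\cdot)$. We shall show that $B'$ satisfies \eqref{rec}.

By Lemma \ref{compare} and \eqref{avg}, it suffices to bound $|\int H_Af_T|$ for $A=\A_r\cap\mathcal E$ and for $A=\A_r\setminus\mathcal E$. By H\"older's inequality, it is enough to prove that
\begin{equation}\label{ell}
\|\mathcal U^*\|_p^p\lesssim R^C|T|^{-1/10},\qquad\mathcal U^*(y):=\sup_{1\le t\le2}\Big|\int_A(\kappa_a*f_T)(y-tY(a))\,da\Big|.
\end{equation}
Let $A'$ be the set of $a\in A$ with $\kappa_a*f_T\ne0$. Bernstein's inequality and Sobolev's embedding in $t$ give $\|\mathcal U^*\|_1\lesssim\lambda|A'|$. The $L^2$-norm is bounded by \eqref{sob}, and we use
$$\|\mathcal U^*\|_p^p\le\|\mathcal U^*\|_1^{9/10}\|\mathcal U^*\|_2^{2/10}.$$
If $A\subset\mathcal E$, then $|A'|\lesssim R^2\delta^{1/2}$ and $\|\mathcal U^*\|_2^2\lesssim R^C\lambda\delta^9/|T|$. This gives \eqref{ell}, with an extra factor $\delta^{7/20}$.

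Now let $A=\A_r\setminus\mathcal E$. The function $\hat f_T$ is supported in a symmetric convex body $T^*$ of volume $\sim1/|T|$. The convex set
$$\O:=\{\zeta\in\R^{10}:(\lambda/R)(-\zeta,1)\in T^*\}$$
satisfies $\lambda^{11}|\O|\lesssim R^{11}/|T|$, since $T^*$ contains a cone over it. By \eqref{defr} and \eqref{schurc} we have $|v(a)|\lesssim\delta^{1/2}/r$. Hence \eqref{freq} shows that every $\xi\in T^*\cap\supp\hat\kappa_a$ satisfies
$$-\bar\xi/\xi_d\in\O\cap\big((\gamma(a),\sigma(a))+\mathcal Q\big),\qquad\mathcal Q:=CR\big([-\delta/r,\delta/r]\times[-\delta^{1/2},\delta^{1/2}]^9\big).$$
The box $\mathcal Q$ does not depend on $a$, so Lemma \ref{oberlin} yields $|A'|\lessapprox|\O+\mathcal Q|^{1/10}$.

By the Brunn--Minkowski inequality, $\zeta\mapsto|\O\cap(\zeta+\mathcal Q)|^{1/10}$ is concave on $\O+\mathcal Q$. The integral of its tenth power is $|\O||\mathcal Q|$. Consequently,
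$$\|\kappa_a*f_T\|_2^2\lesssim\lambda^{11}\sup_\zeta|\O\cap(\zeta+\mathcal Q)|\lesssim\lambda^{11}\frac{|\O||\mathcal Q|}{|\O+\mathcal Q|}.$$
Lemma \ref{L2} gives $m(A)|\mathcal Q|\lesssim R^C\delta^{10}$. Altogether,
$$\|\mathcal U^*\|_p^p\lesssim\lambda|A'|\Big(m(A)\lambda^{11}\frac{|\O||\mathcal Q|}{|\O+\mathcal Q|}\Big)^{1/10}\lesssim R^C(\lambda^{11}|\O|)^{1/10}\lesssim R^C|T|^{-1/10},$$
which is \eqref{ell}.

As in Section \ref{concl}, we conclude that $B'_U(\delta)\lesssim\delta^{-\epsilon}$ for all $\epsilon>0$. For parallelepipeds $T$ in a fixed ball, $\M_U^\delta\chi_T$ therefore has weak $L^p$-norm $\lesssim\delta^{-\epsilon}|T|^{1/p}$. Combine this with \eqref{dom} and the $L^2$-bound for $\M_0^j$, and sum in $j$. We get
$$\Big\|\sup_{1\le t\le2}A_t\chi_T\Big\|_{p_1}^{p_1}\lesssim|T|\qquad\text{for }p<p_1<2.$$
The left-hand side of \eqref{geom} only involves the part of $T$ in a fixed ball. For an ellipsoid, this part lies in a centered parallelepiped of comparable volume, by John's theorem. After rescaling $t$, Proposition \ref{necprop} shows that $p_{\rm geom}=11/10$.

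\subsection{Testing on star-shaped sets}
Fix any small $\Omega$, and a constant $c_1>0$ which is small compared with its radius. For $\rho\to0$ put $\ell:=\rho^3$, $\delta:=\ell^{70}$ and $r:=\delta^{1/n}$, and define
\begin{align*}
A&:=\{x:|x_1|\le r,\ |w|\le c_1,\ \mathrm d(x')\le\ell\},\\
T_x&:=\{z:|z_1|\le r,\ |z'|\le\delta/\ell,\ |z_d-2x'\cdot z'|\le\delta\}.
\end{align*}
Then $|A|\sim r\ell^7$. For $x\in A$ and $z\in T_x$ we have $g(x'+z')\lesssim\delta$ and $|z'|^2+r^n\lesssim\delta$. So the family $\{T_x\}_{x\in A}$ satisfies the hypotheses of Lemma \ref{bush}.

We identify $(z',z_d)$ with the cubic polynomial $\mathcal P_z(w):=z_d-2\sum_\alpha z_\alpha w^\alpha$. For $x\in A$,
$$z_d-2x'\cdot z'=\mathcal P_z(w)+O(\ell|z'|).$$
Given an affine function $m(w)=\omega\cdot w-c$ with $|\omega|=1$ and $|c|\le c_1/2$, let $K_m$ be the set of cubics
$$\sum_{i+j\le3}c_{ij}\,\rho^{3-i}m(w)^i(\omega^\perp\cdot w)^j,\qquad|c_{ij}|\le1,\quad c_{30}\ge1/2.$$
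Its volume is $\sim\rho^{12+6+2}=\rho^{20}$. Its elements have the form $c_{30}m^3+O(\rho)$, so we can choose $\sim\rho^{-2}$ functions $m$ for which the sets $K_m$ are disjoint. On the strip $|m(w)|\le\rho$, $|w|\le c_1$, the cubics in $K_m$ are $O(\ell)$.

Suppose that $|z_1|\le r$ and $\mathcal P_z\in c_2(\delta/\ell)K_m$, with a small constant $c_2$. Then $z\in T_x$ for all $x\in A$ with $|m(w)|\le\rho$. Hence $\Phi\gtrsim\lambda r\ell^7\rho$ on a set of measure $\gtrsim r(\delta/\ell)^{10}\rho^{18}$, and
$$\frac1{|A|}\int\Phi^q\gtrsim(\lambda r\ell^7\rho)^q\,(\delta/\ell)^{10}\rho^{18}\ell^{-7}.$$
For $q=11$ the right-hand side equals $r^{11}\rho^{-1}=\rho^{2310/n-1}$, which is a negative power of $\rho$. It remains a negative power for all $q$ in some interval $(q_0,11]$, and $q_0<11$ does not depend on $\Omega$.

By Lemma \ref{bush}, \eqref{star} fails for the corresponding exponents $p$. Thus $p_c\ge p_\star>11/10$, and Theorem \ref{counter} is proved. \qed

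\end{document}
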